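\documentclass[11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tf}{t_{\mathrm f}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Two-solitons of unequal size with logarithmic separation for 1D NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

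\begin{abstract}
For the focusing nonlinear Schr\"odinger equation on the line, with any power $\frac52\le p<5$ other than $p=3$, we construct solutions converging in $H^1$ to a sum of two solitons with different frequencies, whose distance grows like $\log t$. This proves a conjecture of Martel and Nguy\~{\^e}n for these powers. The large soliton acts as a potential on the tail of the small one, and the force between them is given by a reflection coefficient, which we show to be positive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the equation
\begin{equation}\label{NLS}
 i\p_tu+\p_x^2u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R,\qquad 2<p<5.
\end{equation}
It is globally well-posed in $H^1(\R)$, preserves $H^2$ regularity, and conserves mass, momentum and energy \cite{Caz}. Its solitons are the Galilean boosts of $e^{i\omega t}Q_\omega(x)$, where
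\[
 Q_\omega(x)=\omega^{\frac1{p-1}}Q(\sqrt\omega\,x),\qquad
 Q(x)=c_p\big[2\cosh\big(\tfrac{p-1}2x\big)\big]^{-\frac2{p-1}},\qquad c_p=[2(p+1)]^{\frac1{p-1}}.
\]
Thus $Q''-Q+Q^p=0$ and $Q(x)=c_pe^{-|x|}+O(e^{-p|x|})$.

Any sum of solitons with distinct velocities is the asymptotic state of a solution \cite{Mer,MM,CMM}. When two velocities coincide, the interaction decides what happens. In the integrable case $p=3$, solitons of equal frequency can form a double-pole solution, with logarithmic distance, while solitons of different frequencies form bound states, with periodic distance \cite{ZS,Olm}. Nguy\~{\^e}n \cite{Ngu} proved that the first behaviour persists without integrability; see also \cite{MR}. His solutions are symmetric, so their solitons have the same size and phase.

Martel and Nguy\~{\^e}n \cite{MN} studied the second behaviour for a non-integrable system of two cubic equations. They found that it gives way to a new regime, in which solitons of \emph{unequal} size separate logarithmically. In \cite[Section 5]{MN} they ask whether such solutions exist for the scalar equation, and conjecture that they do whenever $p\ne3$. They also identify an obstacle: their energy method uses the separately conserved masses of the two components, and the scalar equation conserves only one mass. To our knowledge, no example has been found for any $p$.

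Our starting point is the work of Gustafson and Inui \cite{GI} on symmetric two-solitons in the presence of a delta potential. That potential is not small, but the solitons are small on its support. They therefore solve the linear problem with the potential exactly, replace the translational mode by its perturbed version, and read the force law from it. We apply this idea with the larger soliton in the role of the potential.

\subsection{Main results}

Let $L_+=-\p^2+1-pQ^{p-1}$ and $L_-=-\p^2+1-Q^{p-1}$. Denote by $\Sigma_p$ the set of real $\mu\neq0$ for which
\begin{equation}\label{eig}
 L_+a_+=\mu a_-,\qquad L_-a_-=\mu a_+
\end{equation}
has a non-trivial $L^2$ solution. This set is symmetric and at most countable. Put
\[
 \mu_p=\inf\big(\{1\}\cup\{|\mu|:\mu\in\Sigma_p\}\big).
\]
When $\mu_p<1$, it is the lowest internal mode frequency of the soliton. By scaling, we may take the two soliton frequencies to be $1$ and $\kappa^2<1$.

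\begin{theorem}\label{main}
Let $2<p<5$, $p\ne3$, $0<\kappa<1$ and $\lambda=1-\kappa^2$. Assume
\begin{gather}
 \lambda<\mu_p,\label{H1}\\
 p>2+2\kappa,\qquad \kappa^2\notin[\tfrac14,\tfrac12],\label{H2}\\
 2\lambda\notin\Sigma_p,\qquad \lambda/\kappa^2\notin\Sigma_p,\qquad \lambda\notin\Sigma_p-\Sigma_p.\label{H3}
\end{gather}
Then \eqref{NLS} has a solution $u\in C(\R;H^1)$ such that, as $t\to+\infty$,
\begin{equation}\label{conv}
\begin{gathered}
 \big\|u(t)-e^{i\theta_1(t)}Q(\cdot-x_1(t))-e^{i\theta_2(t)}Q_{\kappa^2}(\cdot-x_2(t))\big\|_{H^1}\lec\frac1t,\\
 x_2(t)-x_1(t)=\frac1\kappa\log(\kappa\sigma t)+o(1).
\end{gathered}
\end{equation}
Here $\sigma>0$ is given by \eqref{sigma}. Moreover $\theta_1-t$, $\theta_2-\kappa^2t$ and $\|Q\|_2^2\,x_1+\|Q_{\kappa^2}\|_2^2\,x_2$ are $o(\log t)$.
\end{theorem}

Condition \eqref{H3} removes at most countably many $\kappa$. The other two conditions can be checked explicitly.

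\begin{theorem}\label{range}
For $2<p<5$ we have $\mu_p\ge\frac12\sqrt{(p-1)(5-p)}$. For every $p\in[\frac52,5)\setminus\{3\}$ there is a non-empty open interval of $\kappa$ on which \eqref{H1} and \eqref{H2} hold. Hence, for each such $p$, solutions satisfying \eqref{conv} exist for all but countably many $\kappa$ in this interval.
\end{theorem}

\begin{remark}
For $p=4$ this covers all but countably many $\kappa^2\in(1-\frac{\sqrt3}2,\frac14)\cup(\frac12,1)$. For $4\le p<5$ the two frequencies may be arbitrarily close.
\end{remark}

\begin{remark}
Theorem \ref{range} establishes the conjecture of \cite{MN} in one dimension for $\frac52\le p<5$. We do not settle it for the remaining powers or in higher dimensions. Condition \eqref{H1} gives both the sign of the force and the coercivity of our energy. Condition \eqref{H2} ensures that the source terms which can emit radiation are $O(t^{-2})$. We expect it to be technical.
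\end{remark}

\subsection{Strategy and guide}

As in \cite{Mer,Ngu,GI}, we solve backwards from well-separated final data, prove uniform estimates (Section \ref{sec:unif}), and pass to a limit (Section \ref{sec:constr}). Write $z=x_2-x_1$ and $q=e^{-\kappa z}$, so that eventually $q\sim1/t$. There are three main points.

\emph{The force.} The relative phase rotates, so the first-order interaction has mean zero. The tail of the small soliton reaches the large one with size $q$. Following the idea of \cite{GI}, we replace this tail by an exact solution of the equation linearized at the large soliton. As in \cite{MN}, the correction is placed in the approximate solution. It contains a reflected tail, which returns in phase with the small soliton and exerts a force proportional to $rq^2$, where $r$ is a reflection coefficient (Section \ref{sec:approx}). The linearized potential is a matrix and the linearized energy is indefinite, so the sign of $r$ is not evident. In Section \ref{sec:tail} we prove $r>0$, using an operator identity of Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}.

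\emph{The missing mass.} The usual substitute for a second conserved mass is a localized one \cite{MMT}. Here its flux is of size $\|\xi\|_{H^1}^2/\log t$, where $\xi$ is the remainder, and we can afford only $\|\xi\|_{H^1}^2/t$. We use instead an exponentially localized, nonlocal quadratic form, built from the sign of the linearized operator. Along the linearized flow its derivative has no flux term (Section \ref{sec:K}).

\emph{Averaging.} The derivative of the resulting energy still contains terms of the critical size $q^3$. We show that their time averages vanish, by the mean ergodic argument familiar from the RAGE theorem \cite{RS}. No dispersive estimate is needed.

\subsection{Notation}

We write $\lan u,v\ran=\re\int u\bar v$, $\lan y\ran=(1+y^2)^{1/2}$ and $f(u)=|u|^{p-1}u$. As a map of $\R^2$, $f$ is $C^2$, and $|f^{(k)}(u)|\lec|u|^{p-k}$ for $u\neq0$. Constants depend only on $p$ and $\kappa$. The symbol $o(1)$ stands for a quantity bounded by a non-increasing function of $z$, depending only on $p$ and $\kappa$, which tends to $0$ as $z\to\infty$.

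Set $\Omega_1=1$, $\Omega_2=\kappa^2$, $c=c_p\kappa^{2/(p-1)}$, and for $j=1,2$
\[
 \phi_j=Q_{\Omega_j},\quad M_j=\|\phi_j\|_2^2,\quad \Lambda_j=\p_\omega Q_\omega|_{\omega=\Omega_j},\quad L_j=-\p^2+\Omega_j-f'(\phi_j),
\]
\[
 X_j=\operatorname{span}_\R\{i\phi_j,\ \phi_j',\ \Lambda_j,\ iy\phi_j\},\qquad
 Y_j=\{\eta\in H^1:\lan\eta,iZ\ran=0\ \text{ for all }Z\in X_j\}.
\]
We use the following facts from \cite{Wei}, valid for $p<5$. The operator $iL_j$ maps $X_j$ to itself and is nilpotent there. We have $\lan\Lambda_j,\phi_j\ran>0$, so $\lan Z,iZ'\ran$ is non-degenerate on $X_j$. Finally,
\begin{equation}\label{coer}
 \lan L_j\eta,\eta\ran\gtrsim\|\eta\|_{H^1}^2\qquad(\eta\in Y_j).
\end{equation}

With $\vec\eta=(\eta,\bar\eta)$, the equation $\p_t\eta=-iL_1\eta$ reads $i\p_t\vec\eta=\cH\vec\eta$, where
\[
 \cH=J\cL,\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 \cL=-\p^2+1-\mathcal U,\quad \mathcal U=\frac{Q^{p-1}}2\begin{pmatrix}p+1&p-1\\p-1&p+1\end{pmatrix}.
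\]
The complexifications $\mathcal X,\mathcal Y$ of $X_1,Y_1$ give an invariant splitting of $H^1(\R;\C^2)$. By \eqref{coer}, $(\cL\cdot,\cdot)$ is a scalar product on $\mathcal Y$, for which $e^{-it\cH}$ is unitary. So $\cH|_{\mathcal Y}$ is self-adjoint and injective, and its eigenvalues form $\Sigma_p$. By the Fredholm alternative, $\cH-\zeta$ is invertible on $L^2$ unless $\zeta\in\Sigma_p\cup\{0\}$ or $\zeta\in\R\setminus(-1,1)$. The case $j=2$ follows by scaling.

\section{Approximate solution, perturbed tail, force law}\label{sec:approx}

The hypotheses of Theorem \ref{main} are assumed from now on.

\subsection{Parameters}

Let $\Gamma=(\theta_j,x_j,\omega_j,v_j)_{j=1,2}$ be a $C^1$ function of time, and put
\[
 z=x_2-x_1,\qquad q=e^{-\kappa z},\qquad w=(\omega_1-1,\ \omega_2-\kappa^2,\ v_1,\ v_2).
\]
We always have $z\gg1$ and $|w|\lec q$. Define
\[
 (G_j\eta)(x)=e^{i\theta_j+iv_j(x-x_j)}\eta(x-x_j),\qquad R_j=G_jQ_{\omega_j}.
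\]
A direct computation gives
\begin{equation}\label{frame}
\begin{gathered}
 G_j^{-1}(i\p_t+\p_x^2)G_j=i\p_t+\p_y^2-\omega_j-\mathbf m_j,\\
 \mathbf m_j=(\dot\theta_j-v_j\dot x_j+v_j^2-\omega_j)+i(\dot x_j-2v_j)\p_y+\dot v_j\,y.
\end{gathered}
\end{equation}
Set $Z_j=-\dot\omega_j\Lambda_j-i\mathbf m_j\phi_j\in X_j$ and $m=\|Z_1\|_2+\|Z_2\|_2$. Then $m$ controls $\dot\omega_j$ and the coefficients of $\mathbf m_j$.

For $|y|\lec z$ we have $Q_{\omega_j}(y)=\phi_j(y)(1+O(q\lan y\ran))$. Pointwise bounds below are stated in the region $|x-x_1|\le C_0z$, with $C_0$ large and fixed. The expressions we estimate are exponentially localized, and the complementary region contributes $O(q^4)$.

\subsection{The perturbed tail}

The next lemma describes the response of a soliton to an incident exponential tail.

\begin{lemma}\label{response}
Let $j\in\{1,2\}$, $\nu>0$, and let $e(y)$ be $e^{\nu y}$ or $e^{-\nu y}$. Put $\mu=\Omega_j-\nu^2$ and $\rho=(p-1)\sqrt{\Omega_j}-\nu$. Suppose $0<|\mu|<\Omega_j$, $\mu/\Omega_j\notin\Sigma_p$ and $\rho>0$. Then there are unique real $A,B\in H^2$ such that, for all $\beta\in\C$,
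\begin{equation}\label{resp}
 \mu(\beta A-\bar\beta B)-L_j(\beta A+\bar\beta B)+f'(\phi_j)(\beta e)=0.
\end{equation}
With $\nu_*=\sqrt{\Omega_j+\mu}$ and any $\rho'<\rho$, there are real constants $A_\pm,B_\pm$ such that
\[
 A=A_\pm e^{-\nu|y|}+O(e^{-\rho'|y|}),\qquad B=B_\pm e^{-\nu_*|y|}+O(e^{-\rho'|y|})\qquad(\pm y\ge0).
\]
These expansions may be differentiated any number of times.
\end{lemma}

Except in Section \ref{sec:bounce}, $A$ and $B$ denote the response for $j=1$ and $e=e^{\kappa y}$. In this case $\mu=\lambda$, $\nu_*>1$ and $\rho>1$. Hence
\begin{equation}\label{AB}
 |A|\lec e^{-\kappa|y|},\qquad |B|\lec e^{-|y|},\qquad A=re^{-\kappa y}+O(e^{-y})\quad(y\ge0),
\end{equation}
which defines the \emph{reflection coefficient} $r$. For $\alpha\in\C$, the perturbed tail is
\[
 \Phi_\alpha=\alpha(e^{\kappa y}+A)+\bar\alpha B.
\]

\begin{proposition}\label{sign}
We have $\lan Q,\Phi_\alpha\ran=\lan iQ',\Phi_\alpha\ran=0$, and
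\[
 r\ \ge\ \Big(\frac{1+\kappa}{1-\kappa}\Big)^2\frac{(p-3)^2}{8\kappa}\int_\R\sech^2\big(\tfrac{p-1}2y\big)e^{2\kappa y}\,dy\ >0.
\]
\end{proposition}

Lemma \ref{response} and Proposition \ref{sign} are proved in Section \ref{sec:tail}.

\subsection{The approximate solution}

Near $y=0$, $G_1^{-1}R_2$ is close to $\alpha e^{\kappa y}$, where
\[
 \alpha=c\,e^{-\sqrt{\omega_2}\,z}e^{i(\theta_2-\theta_1-v_2z)},\qquad |\alpha|=cq(1+O(qz)).
\]
Differentiation gives
\begin{equation}\label{alphadot}
 \dot\alpha=\alpha\big[i(\omega_2-\omega_1)-2\kappa(v_2-v_1)+O(q^2+zm)\big].
\end{equation}
We take
\[
 P(\Gamma)=R_1+R_2+S+S^\sharp,\qquad S=G_1(\alpha A+\bar\alpha B).
\]
The term $S^\sharp$ is zero if $\kappa^2<\frac14$, and is defined in Section \ref{sec:bounce} if $\kappa^2>\frac12$. It is a smooth function of $(\theta_j,x_j)$, is $2\pi$-periodic in each $\theta_j$, and commutes with translations and phase rotations. Together with its first derivatives in $\Gamma$, it has $H^2$ norm $O(e^{-z})=o(q)$. Consequently $h=G_1^{-1}(P-R_1)$ satisfies
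\begin{equation}\label{hloc}
 |h|\lec qe^{\kappa|y|},\qquad h-\Phi_\alpha=o(q)\ \text{ uniformly on each compact set}.
\end{equation}

\begin{proposition}\label{error}
Let $\psi=p\phi_2^{p-1}e^{-\kappa y}$. There is a homogeneous quadratic polynomial $\Pi$ in $(\alpha,\bar\alpha,w)$, with fixed coefficients in $H^1$, such that $\cE=i\p_tP+\p_x^2P+f(P)$ satisfies
\[
 \cE=-i\sum_jG_jZ_j+G_1\Pi(\alpha,w)+crq^2G_2\psi+\mathcal R,\qquad \|\mathcal R\|_{H^1}\lec o(q^2)+qzm.
\]
\end{proposition}

The proof is given in Section \ref{sec:error}.

\subsection{The force law}

Since $\phi_2=\frac1{2\kappa}e^{-\kappa|\cdot|}*\phi_2^p$ and $\phi_2\sim ce^{-\kappa|y|}$, we have
\begin{equation}\label{force}
 \lan\psi,\phi_2'\ran=\kappa\int\phi_2^pe^{-\kappa y}dy=2\kappa^2c.
\end{equation}
Projecting $\cE$ on $G_2\phi_2'$ therefore suggests $M_2\dot v_2=-4\kappa^2c^2rq^2$. With conservation of momentum, this becomes $\ddot z=-\kappa\sigma^2e^{-2\kappa z}$, where
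\begin{equation}\label{sigma}
 \sigma=\Big[8\kappa c^2r\Big(\frac1{M_1}+\frac1{M_2}\Big)\Big]^{1/2}>0.
\end{equation}
We aim at the trajectory $\dot z=\sigma q$, $v_j=\bar v_jq$, with
\begin{equation}\label{vbar}
 \bar v_1=-\frac{\sigma M_2}{2(M_1+M_2)},\qquad \bar v_2=\frac{\sigma M_1}{2(M_1+M_2)}.
\end{equation}
Note that $\kappa\sigma\bar v_2=4\kappa^2c^2r/M_2$.

\subsection{Parameter modulation}

Given a large $z_{\mathrm f}$, let $u$ solve \eqref{NLS} with $u(\tf)=P(\Gamma_{\mathrm f})$, where $\Gamma_{\mathrm f}$ is given by
\begin{equation}\label{final}
 \theta_1=\theta_2=x_1=0,\qquad x_2=z_{\mathrm f},\qquad \omega_j=\Omega_j,\qquad v_j=\bar v_je^{-\kappa z_{\mathrm f}}.
\end{equation}
Then $u\in C(\R;H^2)\cap C^1(\R;L^2)$. We decompose
\begin{equation}\label{decomp}
 u=P(\Gamma)+\xi,\qquad \eta_j=G_j^{-1}\xi\in Y_j\quad(j=1,2).
\end{equation}
These are eight equations for $\Gamma$. Their Jacobian differs by $o(1)+O(\|\xi\|_2)$ from the block matrix of the forms $\lan Z,iZ'\ran$ on $X_1$ and $X_2$, up to signs. So the implicit function theorem continues $\Gamma$ uniquely from $\Gamma_{\mathrm f}$, as a $C^1$ function, as long as $z$ is large and $|w|+\|\xi\|_{H^1}\lec q$.

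Put $P_j=G_j^{-1}P$ and $N=f(P+\xi)-f(P)-f'(P)\xi$. By \eqref{frame},
\begin{equation}\label{etaeq}
\begin{gathered}
 \p_t\eta_j=-iL_j\eta_j+i\,\Xi_j+iG_j^{-1}\cE,\\
 \Xi_j=(f'(P_j)-f'(\phi_j))\eta_j-(\omega_j-\Omega_j)\eta_j-\mathbf m_j\eta_j+G_j^{-1}N.
\end{gathered}
\end{equation}

\section{Construction of the logarithmically separating two-soliton}\label{sec:constr}

The construction rests on the following estimate, proved in Section \ref{sec:unif}.

\begin{proposition}\label{uniform}
There is $\delta_0>0$ such that for each $\delta\in(0,\delta_0]$ there is $z_\delta$ with the following property. For every $z_{\mathrm f}>z_\delta$, the decomposition \eqref{decomp} exists backwards from $\tf$ until $z$ reaches $z_\delta$. On this time interval
\begin{equation}\label{boot}
 \|\xi\|_{H^1}+\sum_j\big(|\omega_j-\Omega_j|+|v_j-\bar v_jq|\big)\le\delta q,
\end{equation}
and $m\le\delta q$, $\dot z\ge\frac12\sigma q$.
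\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_n$ be the solutions corresponding to a sequence $z_{\mathrm f}\to\infty$. Using translations in $t$ and $x$ and a phase rotation, arrange that at $t=0$ we have $z=z_{\delta_0}$, $x_1=\theta_1=0$ and $\theta_2\in[0,2\pi)$. Call the final times $t_n$. For every $\delta\le\delta_0$, wherever $z\ge z_\delta$,
\begin{equation}\label{ode}
 \frac d{dt}e^{\kappa z}=\kappa\sigma+O(\delta),\qquad \dot x_j=2\bar v_jq+O(\delta q),\qquad \dot\theta_j=\Omega_j+O(\delta q).
\end{equation}
Taking $\delta=\delta_0$ shows that $t_n\to\infty$ and that $q$ is comparable to $(1+t)^{-1}$, uniformly in $n$. Along a subsequence, the parameters converge locally uniformly to some $\Gamma(t)$.

The functions $u_n$ are bounded in $H^1$ on $[0,t_n]$. Given $\epsilon>0$, \eqref{boot} provides $t_*$ and $R$ such that $\|u_n(t_*)\|_{L^2(|x|>R)}\le\epsilon$ for large $n$. For a smooth cut-off $\chi_0$ vanishing on $[-1,1]$ and equal to $1$ outside $[-2,2]$, we have $|\frac d{dt}\int\chi_0(x/R')|u_n|^2|\lec1/R'$. Taking $R'$ large shows that $u_n(0)$ is tight in $L^2$. So a subsequence converges in $L^2$ to some $u_0\in H^1$.

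Let $u$ be the solution with data $u_0$. On bounded time intervals $u_n$ and $u$ are uniformly bounded in $L^\infty$, so Gronwall's inequality gives $u_n(t)\to u(t)$ in $L^2$, and hence weakly in $H^1$. Thus \eqref{boot} and the integrated form of \eqref{ode} pass to the limit, for every $\delta$. We obtain
\[
 \|u(t)-P(\Gamma(t))\|_{H^1}=o(1/t),\qquad e^{\kappa z(t)}/t\to\kappa\sigma,
\]
together with the stated asymptotics of $\theta_j$ and $M_1x_1+M_2x_2$. Since $P$ differs from $\sum_je^{i\theta_j}\phi_j(\cdot-x_j)$ by $O(q)$ in $H^1$, this proves \eqref{conv}.
\end{proof}

\section{Uniform estimates}\label{sec:unif}

We prove Proposition \ref{uniform} by a bootstrap. Assume that \eqref{boot} holds and $z\ge z_\delta$ on an interval $[t^*,\tf]$. Implicit constants do not depend on $\delta\le\delta_0$ or on $z_{\mathrm f}$. We enlarge $z_\delta$ finitely many times, so that each $o(1)$ term is at most $\delta^3$.

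\subsection{Modulation parameter estimates}

\begin{lemma}\label{mod}
We have $m\lec zq^2$, and
\begin{equation}\label{modfine}
 |\dot\omega_2|+|\dot v_2+\kappa\sigma\bar v_2q^2|\lec q\|\xi\|_{H^1}+o(q^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be one of the four basis vectors of $X_j$. We have $|f'(P_j)-f'(\phi_j)|\lec|P_j-\phi_j|$, which is at most $O(q)$ plus the modulus of the other soliton. Since $\kappa<1$, it follows that
\begin{equation}\label{fZ}
 \|(f'(P_j)-f'(\phi_j))Z\|_2\lec zq.
\end{equation}
The factor $z$ is absent for $Z=i\phi_2$ and $Z=\phi_2'$, which are $O(e^{-\kappa|y|})$.

Differentiate $\lan\eta_j,iZ\ran=0$. Since $L_jZ\in iX_j$, \eqref{etaeq} gives $\lan\Xi_j+G_j^{-1}\cE,Z\ran=0$. By Proposition \ref{error} and \eqref{fZ}, $\lan-iZ_j,Z\ran=O(zq^2)+o(1)m$. Non-degeneracy yields $m\lec zq^2$.

Now take $j=2$ and $Z\in\{i\phi_2,\phi_2'\}$. The terms $\mathcal R$, $G_1Z_1$ and $G_1\Pi$ contribute $o(q^2)$. Hence
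\[
 \lan-iZ_2+crq^2\psi,Z\ran=O(q\|\xi\|_{H^1})+o(q^2).
\]
The left side equals $\dot\omega_2\lan\Lambda_2,\phi_2\ran$ for $Z=i\phi_2$. By \eqref{force}, it equals $\frac12M_2\dot v_2+2\kappa^2c^2rq^2$ for $Z=\phi_2'$.
\end{proof}

In particular $\dot z=\sigma q(1+O(\delta))$. For small $\delta_0$, $q$ is therefore decreasing and
\begin{equation}\label{intq}
 \int_t^{\tf}q^k\lec q(t)^{k-1}\qquad(k=2,3).
\end{equation}
The large soliton is controlled by conservation laws.

\begin{lemma}\label{cons}
We have $\|Q_{\omega_1}\|_2^2+\|Q_{\omega_2}\|_2^2=M_1+M_2+o(q)$ and $M_1v_1+M_2v_2=o(q)$.
\end{lemma}

\begin{proof}
Expand $\|u\|_2^2$ and $\lan-i\p_xu,u\ran$ using \eqref{decomp}. The cross terms between $R_j$ and $\xi$ are $O(q^2)$, since $\eta_j\in Y_j$. Those between $R_2$ and $S+S^\sharp$ are $o(q)$. By \eqref{hloc} and dominated convergence, those between $R_1$ and $P-R_1$ are $2\lan Q,\Phi_\alpha\ran+o(q)$ and $-2\lan iQ',\Phi_\alpha\ran+o(q)$. They are $o(q)$ by Proposition \ref{sign}. Thus the mass is $\sum\|Q_{\omega_j}\|_2^2+o(q)$ and the momentum is $\sum M_jv_j+o(q)$. Compare with their values at $\tf$.
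\end{proof}

\subsection{A substitute for the second mass}\label{sec:K}

Fix $\gamma$ with $\kappa<\gamma<\min(1,\frac{p-1}2)$.

\begin{lemma}\label{K}
There is a real-linear symmetric operator $K$ on $L^2$ such that:
\begin{enumerate}
\item[(i)] $\|e^{\gamma|y|}K\eta\|_{H^1}\lec\|e^{-\gamma|y|}\eta\|_2$;
\item[(ii)] $KZ=Z$ for $Z\in X_1$;
\item[(iii)] $\lan K\eta,iL_1\eta\ran=\lan\eta,iL_1\eta\ran$ for $\eta\in H^2$;
\item[(iv)] $\tilde L=L_1-\lambda+\lambda K$ satisfies $\lan\tilde L\eta,\eta\ran\gtrsim\|\eta\|_{H^1}^2$ on $Y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<d<\min(\mu_p,1-\gamma^2)$. Let $\cH_0=J(-\p^2+1)$ and $\mathcal V=\cH-\cH_0$. Write $\mathsf R(\zeta)$ and $\mathsf R_0(\zeta)$ for the resolvents of $\cH$ and $\cH_0$, and define the strong limit
\[
 \sgn\cH=\frac1{2\pi}\sum_\pm\lim_{T\to\infty}\int_{-T}^T\mathsf R(\pm d+is)\,ds.
\]
The spectrum of $\cH|_{\mathcal Y}$ avoids $(-\mu_p,\mu_p)$, because $0$ could only be an isolated point of it, hence an eigenvalue. So on $\mathcal Y$ this formula gives the sign of the self-adjoint operator $\cH|_{\mathcal Y}$. On $\mathcal X$, where $\cH$ is nilpotent, it gives $0$. For $\cH_0$ it gives $J$. Therefore
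\[
 \mathcal K:=1-J\sgn\cH=\frac J{2\pi}\sum_\pm\int_\R\big(\mathsf R_0\mathcal V\mathsf R_0-\mathsf R_0\mathcal V\mathsf R\mathcal V\mathsf R_0\big)(\pm d+is)\,ds.
\]

The diagonal entries of $\mathsf R_0(\zeta)$ have kernels $\pm e^{-k|y-y'|}/(2k)$, with $k^2=1\mp\zeta$. On the lines $|\re\zeta|=d$ we have $\re k\ge\sqrt{1-d}>\gamma$ and $\re k\ge|k|/\sqrt2$. Hence, on each of the spaces $e^{\pm\gamma|y|}L^2$,
\[
 \|\mathsf R_0\|\lec\lan s\ran^{-1},\qquad \|\p_y\mathsf R_0\|\lec\lan s\ran^{-1/2}.
\]
On these lines $\mathsf R$ is uniformly bounded on $L^2$, by a Neumann series for large $|s|$. Also $|\mathcal V|\lec e^{-2\gamma|y|}$. So the integral converges absolutely as an operator from $e^{\gamma|y|}L^2$ to $e^{-\gamma|y|}H^1$.

Since $(J\mathsf R(\zeta))^*=J\mathsf R(\bar\zeta)$, $\mathcal K$ is self-adjoint. The map $(a,b)\mapsto(\bar b,\bar a)$ anticommutes with $J$ and $\cH$, so it commutes with $\mathcal K$. We may thus define $K$ by $\mathcal K\vec\eta=(K\eta,\overline{K\eta})$. Then (i) and (ii) hold.

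The flow $e^{-it\cH}$ preserves $(J\cdot,\cdot)$ and commutes with $\sgn\cH$. It therefore conserves
\[
 \|\eta\|_2^2-\lan K\eta,\eta\ran=\tfrac12(J\sgn\cH\,\vec\eta,\vec\eta),
\]
which gives (iii). For $\eta\in Y_1$ this quantity equals $\frac12(\cL|\cH|^{-1}\vec\eta,\vec\eta)$, which is at most $\mu_p^{-1}\lan L_1\eta,\eta\ran$. So $\lan\tilde L\eta,\eta\ran\ge(1-\lambda/\mu_p)\lan L_1\eta,\eta\ran$, and (iv) follows from \eqref{H1} and \eqref{coer}.
\end{proof}

\subsection{Energy estimate}

Define
\[
 \cF=\frac12\int\big(|\p_x\xi|^2+\kappa^2|\xi|^2\big)
 -\int\Big(\frac{|P+\xi|^{p+1}-|P|^{p+1}}{p+1}-\re f(P)\bar\xi\Big)+\frac\lambda2\lan K\eta_1,\eta_1\ran.
\]
The first two terms are adapted to the frequency of the small soliton. The last one corrects the frequency near the large soliton.

\begin{lemma}\label{energy}
We have $\dot\cF=\Theta+O(\delta^3q^3)$, where
\[
 \Theta=\sum_jv_j\lan\phi_j',f''(\phi_j)(\eta_j,\eta_j)\ran+\mathcal B(\alpha,\eta_1)
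 +\lan\tilde L\eta_1,i\Pi(\alpha,w)\ran+crq^2\lan L_2\eta_2,i\psi\ran
\]
and
\[
 \mathcal B(\alpha,\eta)=\lambda\lan K\eta,if''(Q)(\Phi_\alpha,\eta)\ran-\tfrac\lambda2\lan iQ,f'''(Q)(\Phi_\alpha,\eta,\eta)\ran-\lambda\lan i\bar\alpha B,f''(Q)(\eta,\eta)\ran.
\]
\end{lemma}

\begin{proof}
Let $D=-\p_x^2\xi+\kappa^2\xi-f(P+\xi)+f(P)$, so that $\p_t\xi=i(-D+\kappa^2\xi+\cE)$. The identities $\lan f(u),iu\ran=0$ and $f'(P)(iP)=if(P)$ give $\lan D,i\xi\ran=\lan N,iP\ran$. With \eqref{etaeq}, we find
\begin{equation}\label{Fdot}
 \dot\cF=-\lan\p_tP-i\kappa^2P,N\ran+\lambda\lan K\eta_1,-iL_1\eta_1+i\,\Xi_1\ran+\mathcal D(i\cE),
\end{equation}
where $\mathcal D(g)=\lan D,g\ran+\lambda\lan K\eta_1,G_1^{-1}g\ran$. We treat the three terms in turn.

\emph{First term.} By \eqref{boot}, \eqref{alphadot} and Lemma \ref{mod},
\[
 \p_tP-i\kappa^2P=i\lambda R_1-2\sum_jv_jG_j\phi_j'+2i\lambda\bar\alpha\,G_1B+O_{L^2}(\delta q).
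\]
Also $N=\int_0^1(1-s)f''(P+s\xi)(\xi,\xi)\,ds$, so the last error contributes $O(\delta^3q^3)$. In the terms with $v_j$ and $\bar\alpha$, we may replace $G_j^{-1}N$ by $\frac12f''(\phi_j)(\eta_j,\eta_j)$ at a cost $o(q^3)$, since $f''$ is continuous. For the term $i\lambda R_1$ we claim that, for $0\le s\le1$,
\begin{equation}\label{f2}
 \big\|Q_{\omega_1}f''(P_1+s\eta_1)-Qf''(Q)-Qf'''(Q)\Phi_\alpha\big\|_\infty\lec\delta q.
\end{equation}

Put $\zeta=h+s\eta_1$, so that $P_1+s\eta_1=Q_{\omega_1}+\zeta$. Distinguishing the cases $|\zeta|\le Q_{\omega_1}/2$ and $|\zeta|>Q_{\omega_1}/2$, and using \eqref{hloc}, we get
\[
 Q_{\omega_1}|f''(Q_{\omega_1}+\zeta)-f''(Q_{\omega_1})|\lec Q^{\min(1,p-2)}|\zeta|\lec qe^{-\epsilon|y|}
\]
with $\epsilon=\min(1,p-2)-\kappa>0$. The same bound holds for $Qf'''(Q)\Phi_\alpha$. Moreover $Q_{\omega_1}f''(Q_{\omega_1})-Qf''(Q)=O(\delta q)$. This proves \eqref{f2} where $e^{-\epsilon|y|}\le\delta$. On the remaining compact set, use Taylor's formula, $\zeta=\Phi_\alpha+O(\delta q)$ and $|Qf'''(Q)|\lec1$.

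Consequently
\begin{equation}\label{bad}
 -\lambda\lan iR_1,N\ran=-\tfrac\lambda2\lan iQ,f''(Q)(\eta_1,\eta_1)\ran-\tfrac\lambda2\lan iQ,f'''(Q)(\Phi_\alpha,\eta_1,\eta_1)\ran+O(\delta^3q^3).
\end{equation}

\emph{Second term.} By Lemma \ref{K}(iii),
\[
 \lan K\eta_1,-iL_1\eta_1\ran=(p-1)\int Q^{p-1}\re\eta_1\im\eta_1=\tfrac12\lan iQ,f''(Q)(\eta_1,\eta_1)\ran.
\]
This exactly cancels the first term on the right of \eqref{bad}. Since $\gamma>\kappa$, the argument for \eqref{f2} also gives
\[
 \big\|e^{-\gamma|y|}\big(f'(P_1)-f'(Q)-f''(Q)\Phi_\alpha\big)\big\|_\infty\lec\delta q.
\]
By Lemma \ref{K}(i), it follows that $\lan K\eta_1,i\,\Xi_1\ran=\lan K\eta_1,if''(Q)(\Phi_\alpha,\eta_1)\ran+O(\delta^3q^3)$.

\emph{Third term.} We have $|\mathcal D(g)|\lec q\|g\|_{H^1}$, so $\mathcal D(i\mathcal R)=o(q^3)$. For each fixed $g\in H^1$,
\[
 \mathcal D(G_1g)=\lan\tilde L\eta_1,g\ran+o(q),\qquad \mathcal D(G_2g)=\lan L_2\eta_2,g\ran+o(q).
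\]
This produces the last two terms of $\Theta$. If $g$ is a basis vector of $X_1$ or $X_2$ respectively, the errors are $O(zq^2)$, by \eqref{fZ} and Lemma \ref{K}(i). In that case the main terms vanish, because $\eta_j\in Y_j$, $L_jX_j\subset iX_j$, and $K=1$ on $X_1$. Hence $\mathcal D(G_jZ_j)=O(zq^2m)=o(q^3)$.
\end{proof}

\subsection{Averaging}

The expression $\Theta$ is homogeneous of degree three in $(\alpha,w,q,\eta_1,\eta_2)$, so $|\Theta|\lec q^3$. Its time average is much smaller.

\begin{lemma}\label{average}
There is $T=T(\delta)$ such that, if $z_\delta$ is large enough and $[t,t+T]\subset[t^*,\tf]$, then
\[
 \Big|\int_t^{t+T}\Theta\Big|\le\delta^3\,T\,q(t)^3.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the linear flow.} Let $q=1$, let $w$ be constant, let $\alpha(s)=\alpha_0e^{-i\lambda s}$, and let $\eta_j(s)\in Y_j$ solve $\p_s\eta_j=-iL_j\eta_j$. We show that $\frac1T\int_0^T\Theta\,ds\to0$ as $T\to\infty$, uniformly for bounded $\alpha_0$, $w$ and $\|\eta_j(0)\|_{H^1}$.

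The terms containing $v_j$ are derivatives of bounded quantities, since
\[
 \frac d{ds}\lan-i\p_y\eta_j,\eta_j\ran=\lan\phi_j',f''(\phi_j)(\eta_j,\eta_j)\ran.
\]

For the others we use the mean ergodic theorem \cite{RS}: if $U(s)$ is a strongly continuous unitary group, then $\frac1T\int_0^Te^{i\mu s}U(s)g\,ds\to0$ for every $g$, provided $U(s)g_0=e^{-i\mu s}g_0$ has no solution $g_0\neq0$. Take $U(s)=e^{-is\cH}$ on $\mathcal Y$.

The term with $\Pi$ is a finite sum of terms $e^{ik\lambda s}(U(s)\vec\eta_1(0),g)_{\mathcal Y}$, with $|k|\le2$, fixed $g\in\mathcal Y$ and bounded coefficients. By \eqref{H1} and \eqref{H3}, $k\lambda\notin\Sigma_p$. Moving $U(s)$ onto $g$ shows that the averages tend to zero uniformly. The term with $\psi$ is the case $k=0$ for the second soliton.

The form $\mathcal B$ is real-linear in $\alpha$. It is compact on $H^1$, because $Q^{p-2}\Phi_\alpha$ and $B$ decay. So it suffices to show, for compact $C$ on $\mathcal Y$, that
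\[
 \frac1T\int_0^Te^{\pm i\lambda s}U(s)^*CU(s)\,ds\to0\quad\text{in operator norm}.
\]
By density we may take $C$ Hilbert--Schmidt, and apply the mean ergodic theorem to the unitary group $C\mapsto U(s)^*CU(s)$. Suppose $U(s)^*C_0U(s)=e^{\mp i\lambda s}C_0$ with $C_0\neq0$. The compact operator $C_0^*C_0$ then commutes with $U(s)$, so $\cH$ has an eigenvector $g\in\mathcal Y$ with $C_0g\ne0$. But then $C_0g$ is an eigenvector whose eigenvalue differs from that of $g$ by $\pm\lambda$. This contradicts \eqref{H3}.

\emph{Step 2: compactness.} Fix $T$ so that the averages in Step 1 are at most $\delta^3/2$, for all data obeying the bounds that \eqref{boot} gives for $(\alpha,w,\eta_1,\eta_2)/q$. If the lemma fails, it fails for a sequence of solutions on intervals $[s_n,s_n+T]$ on which $z\to\infty$. Translate these intervals to $[0,T]$, and divide $(\alpha,w,q,\eta_1,\eta_2)$ by $q(s_n)$.

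We have $\dot q=o(q)$, $\dot w=o(q)$ and $\dot\alpha+i\lambda\alpha=o(q)$. By \eqref{etaeq}, also $\p_t\eta_j+iL_j\eta_j=o(q)$ in $L^2_{\mathrm{loc}}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to data as in Step 1, with $\eta_j(s)$ converging weakly in $H^1$ for each $s$. The function $\Theta$ is sequentially weakly continuous in $(\eta_1,\eta_2)$ on $H^1\times H^1$. Dominated convergence now contradicts the choice of $T$.
\end{proof}

Divide $[t,\tf]$ into intervals of length $T$ and one shorter interval. On each of them $q$ varies by a factor $1+o(1)$, and the shorter one contributes $O(Tq(t)^3)$. Since $\cF(\tf)=0$, Lemmas \ref{energy} and \ref{average} and \eqref{intq} give, after enlarging $z_\delta$,
\begin{equation}\label{Fbound}
 |\cF(t)|\lec\delta^3q(t)^2.
\end{equation}

\subsection{Coercivity}

\begin{lemma}\label{coercive}
For large $z$, $\cF\gtrsim\|\xi\|_{H^1}^2$.
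\end{lemma}

\begin{proof}
Write $\|\xi\|_\kappa^2=\|\p_x\xi\|_2^2+\kappa^2\|\xi\|_2^2$. Up to $o(1)\|\xi\|_\kappa^2$, $2\cF$ equals the quadratic form
\[
 \|\xi\|_\kappa^2-\sum_j\lan f'(\phi_j)\eta_j,\eta_j\ran+\lambda\lan K\eta_1,\eta_1\ran.
\]
Take any sequence with $z\to\infty$ and $\|\xi\|_\kappa=1$. Along a subsequence, $\eta_j\rightharpoonup\eta_j^\infty\in Y_j$ in $H^1$. As the two centres separate, $\sum_j\|\eta_j^\infty\|_\kappa^2\le1$. The last two terms of the form are compact, so the form converges to
\[
 \Big(1-\sum_j\|\eta_j^\infty\|_\kappa^2\Big)+\lan\tilde L\eta_1^\infty,\eta_1^\infty\ran+\lan L_2\eta_2^\infty,\eta_2^\infty\ran.
\]
By Lemma \ref{K}(iv) and \eqref{coer}, this is bounded below by a positive constant.
\end{proof}

\subsection{Closing the bootstrap}

By \eqref{Fbound} and Lemma \ref{coercive}, $\|\xi\|_{H^1}\lec\delta^{3/2}q$. Then \eqref{modfine}, \eqref{intq} and \eqref{final} give $|\omega_2-\kappa^2|\lec\delta^{3/2}q$. Since $\p_\omega\|Q_\omega\|_2^2>0$, Lemma \ref{cons} gives the same bound for $\omega_1-1$.

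Lemmas \ref{mod} and \ref{cons} also show that $\dot z=(\sigma/\bar v_2)v_2+o(q)$. Therefore
\[
 \frac d{dt}\big(v_2^2-\bar v_2^2q^2\big)=2v_2\big(\dot v_2+\kappa\sigma\bar v_2q^2\big)+o(q^3)=O(\delta^{3/2}q^3).
\]
Integrate from $\tf$ and divide by $v_2+\bar v_2q\gtrsim q$. This gives $|v_2-\bar v_2q|\lec\delta^{3/2}q$, and Lemma \ref{cons} gives the same bound for $v_1-\bar v_1q$.

So the left side of \eqref{boot} is at most $C\delta^{3/2}q$, which is less than $\frac12\delta q$ if $\delta_0$ is small. By continuity, \eqref{boot} persists backwards until $z=z_\delta$. This value is reached in finite time, since $\dot z\ge\frac12\sigma q$. Proposition \ref{uniform} is proved. \qed

\section{Properties of the perturbed tail}\label{sec:tail}

\begin{proof}[Proof of Lemma \ref{response}]
By scaling, take $j=1$. Comparing the coefficients of $\beta$ and $\bar\beta$, \eqref{resp} becomes $(\cL-\mu J)(A,B)=\mathcal U(e,0)$. The right side lies in $L^2$ since $\rho>0$, and $\cH-\mu$ is invertible. The solution is real, and bounded with all its derivatives. It satisfies
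\[
 \big((-\p^2+\nu^2)A,\ (-\p^2+\nu_*^2)B\big)=\mathcal U(e+A,B).
\]
The right side and its derivatives are $O(e^{-\rho|y|})$. Convolution with the two Green's functions gives the expansions.
\end{proof}

We next transform the linearized operator, following \cite[Section 3]{CGNT}. Until the proof of Proposition \ref{sign}, only $2<p<5$ is assumed. Put $b=\frac{p-1}2$, $\tau=\tanh(by)$, $\chi=\sech^2(by)$ and $\cS=\p+\tau$. Then $L_-=\cS^*\cS$. Define
\[
 H_2=\cS\cS^*=-\p^2+1-(1-b)\chi,\qquad H_3=-\p^2+1-(1-b)(1-2b)\chi.
\]
The identity we need from \cite{CGNT} is $\cS L_+\cS^*=\cS^*H_3\cS$. To check it, write $L_+=L_--2b(1+b)\chi$ and $H_3=H_2+2b(1-b)\chi$. The identity then reduces to
\[
 H_2^2-L_-^2=2b\big[(1+b)\cS\chi\cS^*+(1-b)\cS^*\chi\cS\big].
\]
Both sides equal $2b(-2\p\chi\p+2\tau^2\chi-\chi'')$, since $\chi'=-2b\tau\chi$. It follows that
\begin{equation}\label{inter}
 \cS^2L_+L_-=H_2H_3\cS^2,\qquad L_-L_+\cS^{*2}=\cS^{*2}H_3H_2.
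\end{equation}
Thus, if $(a_+,a_-)$ solves \eqref{eig}, then $g_1=\cS^2a_-$ and $g_2=\mu^{-1}H_3g_1$ solve
\begin{equation}\label{trans}
 H_3g_1=\mu g_2,\qquad H_2g_2=\mu g_1.
\end{equation}
In terms of $\mathbf g=\frac12(g_1+g_2,\,g_1-g_2)$, this reads $\mathbf M_\mu\mathbf g=0$, where
\[
 \mathbf M_\mu=-\p^2+1-\mu J-\mathbf V,\qquad \mathbf V=(1-b)\chi\begin{pmatrix}1-b&-b\\-b&1-b\end{pmatrix}.
\]

\begin{lemma}\label{positive}
We have $\mu_p^2\ge\ell:=\frac14(p-1)(5-p)$, and $\mathbf M_\mu>0$ for $0\le\mu<\mu_p$.
\end{lemma}

\begin{proof}
For $0<\mu<1$, $\mathbf M_\mu$ has a kernel in $L^2$ if and only if $\mu\in\Sigma_p$. Indeed, $\ker\cS^2=\operatorname{span}\{Q,yQ\}$ is annihilated by $L_+L_-$, so a non-zero solution of \eqref{eig} has $g_1\ne0$. Conversely, $\cS^*$ is injective on $L^2$. So by \eqref{inter}, a non-zero solution of \eqref{trans} gives a non-zero solution of \eqref{eig}, with $a_+=\cS^{*2}g_2$.

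If $b\ge1$ then $H_2\ge1$, and if $\frac12<b\le1$ then $H_3\ge1$. In each case the other operator has the positive solution $\cosh(by)^{-|b-1|/b}$, at energy $1-(b-1)^2=\ell$. So it is bounded below by $\ell$. Hence
\[
 (\mathbf M_\mu\mathbf g,\mathbf g)=\tfrac12\lan H_3g_1,g_1\ran+\tfrac12\lan H_2g_2,g_2\ran-\mu\lan g_1,g_2\ran
\]
is positive definite for $0\le\mu<\sqrt\ell$. This proves $\mu_p\ge\sqrt\ell$.

The bottom of the spectrum of $\mathbf M_\mu$ is continuous in $\mu$ and positive at $\mu=0$. The essential spectrum starts at $1-\mu$. So for $\mu<1$ the bottom can vanish only if $\mu\in\Sigma_p$, which does not happen for $\mu<\mu_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The bound on $\mu_p$ is Lemma \ref{positive}. So \eqref{H1} holds if $(1-\kappa^2)^2<1-\frac14(p-3)^2$. For $4\le p<5$, take $\kappa$ close to $1$. For $3<p<4$, take $\kappa$ slightly below $\frac12$, using $\frac9{16}<\frac34$. For $\frac52\le p<3$, take $\kappa$ slightly below $\frac{p-2}2$, using
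\[
 \big(1-\tfrac14(p-2)^2\big)^2\le\big(\tfrac{15}{16}\big)^2<\tfrac{15}{16}\le1-\tfrac14(p-3)^2.
\]
In each case \eqref{H2} holds as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
Taking $\beta=1$ and $\beta=i$ in \eqref{resp} shows that $a_\pm=e^{\kappa y}+A\pm B$ solve \eqref{eig} with $\mu=\lambda$. Since $\kappa<1$, we may integrate by parts to get
\[
 \lambda\int Qa_+=\int a_-L_-Q=0,\qquad \lambda\int Q'a_-=\int a_+L_+Q'=0.
\]
As $\Phi_\alpha=(\re\alpha)a_++i(\im\alpha)a_-$, this is the first assertion.

Now form $g_1,g_2$ from $a_-$. As $y\to+\infty$, $\tau-1$ and $\chi$ are $O(e^{-(p-1)y})$. By \eqref{AB} and $p-1-\kappa>1$, both $g_1$ and $g_2$ equal
\[
 (1+\kappa)^2e^{\kappa y}+(1-\kappa)^2re^{-\kappa y}+O(e^{-y})
\]
there. Both decay exponentially as $y\to-\infty$. Hence $\mathbf g=(1+\kappa)^2(\mathbf e+\mathbf w)$, where $\mathbf e=(e^{\kappa y},0)$, $\mathbf w\in H^2$, and
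\[
 \mathbf M_\lambda\mathbf w=\mathbf V\mathbf e,\qquad \lim_{y\to+\infty}e^{\kappa y}\mathbf w_1(y)=\Big(\frac{1-\kappa}{1+\kappa}\Big)^2r.
\]
The first component of this equation is $(-\p^2+\kappa^2)\mathbf w_1=(\mathbf V(\mathbf e+\mathbf w))_1$. The Green's function representation then gives
\begin{equation}\label{rformula}
 2\kappa\Big(\frac{1-\kappa}{1+\kappa}\Big)^2r=\int\mathbf e\cdot\mathbf V(\mathbf e+\mathbf w)
 =(1-b)^2\int\chi e^{2\kappa y}dy+(\mathbf M_\lambda\mathbf w,\mathbf w).
\end{equation}
The integrals converge since $p-1>2\kappa$. The last term is non-negative by Lemma \ref{positive}.
\end{proof}

\begin{remark}
Formula \eqref{rformula} is the scalar counterpart of the formula for the force constant in \cite[Section 2.2]{MN}. For $p=3$ we have $\mathbf V=0$, so $r=0$, in agreement with the existence of bound states in the integrable case.
\end{remark}

\section{Proof of the error estimate}\label{sec:error}

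Here we prove Proposition \ref{error}. We write $y=x-x_1$ and $y_2=x-x_2$. Symbols $O$ and $o$ without a variable $y$ refer to the $H^1$ norm. All pointwise bounds also hold for the first derivative.

\subsection{The main correction}

Let $P^0=R_1+R_2+S$, and let $\cE^0$ be its error. By \eqref{frame},
\[
 (i\p_t+\p_x^2)R_j+f(R_j)=-iG_jZ_j+O(qm).
\]
By \eqref{frame}, \eqref{alphadot} and \eqref{resp},
\[
 (i\p_t+\p_x^2)S=G_1\big(-f'(Q)\Phi_\alpha+\Pi_0\big)+O(q^3+qzm),
\]
where $\Pi_0$ is a linear combination of $\alpha A$ and $\bar\alpha B$ with coefficients linear in $w$. It remains to study
\[
 I=f(P^0)-f(R_1)-f(R_2)-G_1f'(Q)\Phi_\alpha.
\]

Suppose $R$ does not vanish, $|R'|\lec|R|$ and $|k|+|k'|\le W$. Let $T_n$ be the remainder after the Taylor polynomial of degree $n$ of $f(R+k)$. Then, for $0<\epsilon\le1$,
\begin{equation}\label{taylor}
 |T_1|+|T_1'|\lec|R|^{p-2}W^2+W^p,\qquad |T_2|+|T_2'|\lec|R|^{p-2-\epsilon}W^{2+\epsilon}+W^p.
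\end{equation}
This is Taylor's formula where $W\le|R|/2$; elsewhere each term is $O(W^p)$.

We split the line at $y_*=\kappa z/(1+\kappa)$, where the two tails have the same size $e^{-y_*}=qe^{\kappa y_*}=q^{1/(1+\kappa)}$. By \eqref{H2},
\begin{equation}\label{mid}
 \sqrt z\,q^{p/(1+\kappa)}=o(q^2).
\end{equation}

\emph{The region $y\le y_*$.} Here $k=G_1^{-1}(R_2+S)=O(qe^{\kappa y})$. More precisely,
\[
 k=\Phi_\alpha+\alpha\,l(w,y)e^{\kappa y}+O\big(q^3\lan y\ran^2e^{\kappa y}+(qe^{\kappa y})^p\big),
\]
\[
 l(w,y)=(\omega_2-\kappa^2)\Big(\frac1{(p-1)\kappa^2}+\frac y{2\kappa}\Big)+i(v_2-v_1)y.
\]
Apply \eqref{taylor} with $R=Q_{\omega_1}$, and with $\epsilon$ so small that $p-2-\epsilon>(2+\epsilon)\kappa$. For some $\epsilon'>0$ we get
\[
 G_1^{-1}I=\Pi_1+O\big(q^{2+\epsilon}e^{-\epsilon'|y|}+(qe^{\kappa y})^p\big),
\]
\[
 \Pi_1=(\omega_1-1)f''(Q)(\Lambda_1,\Phi_\alpha)+f'(Q)(\alpha\,l\,e^{\kappa y})+\tfrac12f''(Q)(\Phi_\alpha,\Phi_\alpha).
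\]
The coefficients of $\Pi_1$ lie in $H^1(\R)$ because $p-2>2\kappa$. By \eqref{mid}, $I=G_1\Pi_1+o(q^2)$ in this region.

\emph{The region $y\ge y_*$.} Apply \eqref{taylor} with $R=R_2$, $k=R_1+S$ and $W=C(e^{-y}+qe^{-\kappa y})$. This gives
\[
 I=f'(R_2)R_1+f'(R_2)S+O\big(|R_2|^{p-2}e^{-2y}+q^2e^{-2\kappa y}+e^{-py}+qe^{-(p-1-\kappa)y}\big).
\]
On $[y_*,z]$, the first error term is controlled by its endpoint values $q^{p/(1+\kappa)}$ and $e^{-2z}$, and it decays exponentially beyond $z$. The second has norm $O(q^2e^{-2\kappa y_*})$. The last two have norm $O(q^{p/(1+\kappa)})$. So all four are $o(q^2)$.

By \eqref{AB}, $S=G_1(r\alpha e^{-\kappa y})+O(qe^{-y})$. Since $|R_2|^{p-1}\lec qe^{\kappa y}$, the second part contributes $o(q^2)$ to $f'(R_2)S$. For the first part, the phases $\theta_j$ cancel:
\[
 G_2^{-1}G_1(\alpha e^{-\kappa y})=|\alpha|\,q\,e^{i(v_1-v_2)y}e^{-\kappa y_2}=cq^2e^{-\kappa y_2}(1+O(qz)).
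\]
Hence $I=f'(R_2)R_1+crq^2G_2\psi+o(q^2)$ in this region.

Since $y_*\to\infty$ and $z-y_*\to\infty$, the term $G_1\Pi_1$ is $o(q^2)$ on $y\ge y_*$, and $q^2G_2\psi$ is $o(q^2)$ on $y\le y_*$. With $\Pi=\Pi_0+\Pi_1$, we have shown that
\begin{equation}\label{E0}
 \cE^0=-i\sum_jG_jZ_j+G_1\Pi+crq^2G_2\psi+\mathbf 1_{y\ge y_*}f'(R_2)R_1+o(q^2)+O(qzm),
\end{equation}
the norms being taken on the two half-lines separately.

Comparing endpoint values as above, $f'(R_2)R_1=O(\sqrt z\,(q^{p/(1+\kappa)}+e^{-z}))$ on $y\ge y_*$. If $\kappa^2<\frac14$, this is $o(q^2)$, and Proposition \ref{error} follows with $S^\sharp=0$.

\subsection{Further reflections}\label{sec:bounce}

Now let $\kappa^2>\frac12$, so that $p>3$ and $(p-1)\kappa>1$. We must remove the term $f'(R_2)R_1$. Put $\tilde R_j=e^{i\theta_j}\phi_j(\cdot-x_j)$ and $W_0=c_pe^{i\theta_1}e^{-y}$.

On $y\le y_*$, $f'(\tilde R_2)W_0=O(q^{p-1}e^{((p-1)\kappa-1)y})$, which has norm $o(q^2)$ by \eqref{mid}. On $y\ge y_*$, it differs from $f'(R_2)R_1$ by $O(e^{-z}(qz+e^{-(p-1)y_*}))=o(q^2)$. So in \eqref{E0} we may replace $\mathbf 1_{y\ge y_*}f'(R_2)R_1$ by $f'(\tilde R_2)W_0$.

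Set $\nu=\sqrt{2\kappa^2-1}$, and choose $\gamma_*$ with
\[
 \nu<2\kappa-1<\gamma_*<\min\big(1,(p-1)\kappa-1\big).
\]
We define waves $W_k$ and responses $S_k$ inductively. Let $j=2$ for odd $k$ and $j=1$ for even $k$. Write the incident wave as $W_{k-1}=e^{i\theta_j}\beta_ke(x-x_j)$, with $e$ a real exponential, and set
\[
 S_k=e^{i\theta_j}(\beta_kA_k+\bar\beta_kB_k)(x-x_j),
\]
where $A_k,B_k$ are given by Lemma \ref{response}.

For $k=1$, we have $e=e^{-y_2}$, $\mu=-\lambda$ and $\beta_1=c_pe^{-z}e^{i(\theta_1-\theta_2)}$. The function $B_1$ has decay rate $\nu$. For $k\ge2$, the incident rate will be $\nu$, so $\mu=2\lambda$ if $j=1$ and $\mu=\lambda$ if $j=2$. Then $A_k$ has decay rate $\nu$. In every case Lemma \ref{response} applies, by \eqref{H3}. Moreover $\rho>\gamma_*$, and the other one of the two rates in the lemma is at least $1$.

Let $s$ be the signed distance from $x_j$, counted positively towards the other soliton. Let $W_k$ be the term of rate $\nu$ in the expansion of $S_k$ for $s\ge0$, extended to all $s$. By induction, with real constants $b_k$,
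\begin{equation}\label{Wk}
 W_k=b_k\,e^{-(1+(k-1)\nu)z}e^{i(2\theta_2-\theta_1)}e^{-\nu s},\qquad |S_k-W_k|\lec e^{-z}e^{-\gamma_*s}\quad(s\in\R).
\end{equation}
This is the incident wave at the next step. The phase in \eqref{Wk} shows that $\dot\beta_k=-i\mu\beta_k+O((q+m)e^{-z})$ at each step. So by \eqref{resp},
\[
 \big(i\p_t+\p_x^2+f'(\tilde R_j)\big)S_k+f'(\tilde R_j)W_{k-1}=O((q+m)e^{-z}).
\]
If $j'$ denotes the other soliton, \eqref{Wk} gives
\[
 f'(\tilde R_{j'})(S_k-W_k)=O(e^{-(1+\gamma_*)z})=o(q^2),\qquad f'(\tilde R_{j'})W_k=O(e^{-(1+k\nu)z}).
\]
Fix $n$ with $1+n\nu>2\kappa$, and define $S^\sharp=\sum_{k=1}^nS_k$. It has the properties stated in Section \ref{sec:approx}. Summing over $k$, the intermediate waves cancel, and
\begin{equation}\label{Ssharp}
 \big(i\p_t+\p_x^2+f'(\tilde R_1)+f'(\tilde R_2)\big)S^\sharp+f'(\tilde R_2)W_0=o(q^2)+O(qm).
\end{equation}

Finally, $f$ is $C^3$ since $p>3$. We have $|\tilde R_1\tilde R_2|\lec q$, and $P^0-\tilde R_1-\tilde R_2=O(q)$ in $W^{1,\infty}$. So $f'(P^0)-f'(\tilde R_1)-f'(\tilde R_2)=O(q)$ in $W^{1,\infty}$, and therefore
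\[
 f(P)-f(P^0)=\big(f'(\tilde R_1)+f'(\tilde R_2)\big)S^\sharp+O(qe^{-z}).
\]
Since $qe^{-z}=o(q^2)$, combining this with \eqref{E0} and \eqref{Ssharp} proves Proposition \ref{error}. \qed

\end{document}
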